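\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newenvironment{proofof}[1]{\begin{proof}[Proof of #1]}{\end{proof}}

\newcommand{\I}{\mathbb{I}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\con}{\mathsf{con}}
\newcommand{\comp}{\mathsf{comp}}
\newcommand{\hcomp}{\mathsf{hcomp}}
\newcommand{\hfillc}{\mathsf{hfill}}
\newcommand{\elim}{\mathsf{elim}}
\newcommand{\const}{\mathsf{const}}
\newcommand{\clk}{\mathrm{Clk}}
\newcommand{\bk}{\bar\kappa}
\newcommand{\bd}[1]{\llparenthesis #1\rrparenthesis}
\newcommand{\at}{\mathbin{@}}
\newcommand{\jeq}{\equiv}
\newcommand{\beq}{\equiv_b}
\newcommand{\defeq}{\mathrel{:=}}
\renewcommand{\phi}{\varphi}

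\title{Short proofs for induction under clocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Induction under clocks is an elimination principle for higher inductive types
(HITs), introduced by Kristensen, M{\o}gelberg and Vezzosi so that HITs can be
used in coinductive definitions. We give a short proof of their theorem that the
principle holds in the presheaf model of Clocked Cubical Type Theory. We generate
the graph of the eliminator by a single inductive rule, which removes the
naturality calculations from the argument. The proof covers the whole schema of
HITs, any number of clocks, and both computation rules.

We also simplify the proof of their general application of the principle, that a
HIT is clock irrelevant when its non-recursive arguments are. Its coherence
problem is solved by extending one partial element of a contractible type for
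each constructor.
\end{abstract}

\section{Introduction}

Guarded recursion~\cite{Nakano} uses a modality to record that data becomes
available only after a time step. When the modality is indexed by clocks,
quantification over clocks turns guarded recursive types into coinductive
ones~\cite{AM}. The encoding applies to functors that commute with clock
quantification. Many functors of interest, such as the finite powerset, are
defined as higher inductive types~\cite{HoTT}, so one needs to understand types
of the form $\forall\kappa.H$ where $H$ is a HIT.

Kristensen, M{\o}gelberg and Vezzosi~\cite{KMV} address this in their Clocked
Cubical Type Theory (CCTT) with the principle of \emph{induction under clocks}.
It allows a dependent function on $\forall\kappa.H$ to be defined by giving one
case for each constructor of $H$.

\subsection{Induction under clocks}

The central theorem of~\cite{KMV} is that this principle holds in a presheaf
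model. There, an element of $\forall\kappa.H$ is a compatible sequence of trees,
all with the same outermost constructor. The original proof defines the
eliminator by recursion on the first tree, and must prove naturality during the
recursion, because the recursive calls have to form natural families. This gives
four verifications, according to whether the tree starts with a constructor or a
composition, and whether a restriction triggers its boundary.

Our proof (Theorem~\ref{thm:main}) keeps the description by sequences, but
separates naturality from recursion. We define the \emph{graph} of the eliminator
inductively, using only constructor applications whose boundary is not triggered.
An induction on boundary terms shows that the graph is closed under all
constructor applications. It is therefore a subpresheaf, and this is known before
any recursion takes place. A well-founded induction then shows that it is the
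graph of a function.

\subsection{Clock irrelevance}

The principle is used in~\cite{KMV} to prove that the constant map
$H\to\forall\kappa.H$ is an equivalence whenever the same holds for the
non-recursive arguments of the constructors. That proof brings the HIT into a
reduced form, derives a modified eliminator, and corrects the boundaries of its
cases by explicit path algebra. We observe that each case, \emph{together with
the coherence that later cases need from it}, ranges over a contractible type.
Both can then be given any required boundary, and the three steps just listed
become unnecessary (Theorem~\ref{thm:cirr}).

\paragraph{Overview of paper}
Section~\ref{sec:cctt} fixes notation, and Section~\ref{sec:hits} recalls the
schema of HITs and the induction principle. The main theorem is proved in
Section~\ref{sec:model}. Section~\ref{sec:cirr}, on clock irrelevance, is
independent of it. Related work is discussed in Section~\ref{sec:related}, and
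Section~\ref{sec:conclusion} concludes. We use the definitions of~\cite{KMV}, but
none of its lemmas.

\section{Clocked Cubical Type Theory}
\label{sec:cctt}

We need only the cubical part of CCTT~\cite{CCHM} and clock quantification. We
write $\I$ for the interval, $\F$ for the face lattice and $\jeq$ for judgemental
equality. Inside the type theory, $a=b$ is the path type. The notation
$a:A[\phi\mapsto b]$ means that $a:A$, and that $a\jeq b$ on the face $\phi$.

For a type $A$ depending on $j:\I$, composition takes $a:A$ defined on $\psi$ and
$a_0:A[0/j][\psi\mapsto a[0/j]]$ to
\[
 \comp^j_A\,[\psi\mapsto a]\,a_0 : A[1/j][\psi\mapsto a[1/j]].
\]
Homogeneous composition $\hcomp$ has the same typing with $A$ independent of $j$.
Its filler
\[
 \hfillc^j\,[\psi\mapsto a]\,a_0\defeq
 \hcomp^{j'}\,[\psi\mapsto a[j\wedge j'/j],\ (j=0)\mapsto a_0]\,a_0
\]
is a line in $j$ from $a_0$ to the composite, and agrees with $a$ on $\psi$.

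The type $\forall\kappa.A$ has abstraction $\lambda\kappa.t$ and application
$t[\kappa]$, subject to $\beta$ and $\eta$. A type $A$ is \emph{clock irrelevant}
if $\const\defeq\lambda a.\lambda\kappa.a:A\to\forall\kappa.A$ is an equivalence,
where $\kappa$ is fresh.

\section{Higher Inductive Types}
\label{sec:hits}

\subsection{Introduction and formation}

The schema of~\cite{KMV}, adapted from~\cite{CH}, declares a type $H\,\delta$
over parameters $\delta:\Delta$ by constructors
\[
 \con_\ell:(\gamma:\Gamma_\ell)\,(x:\Xi_\ell\to H\,\delta)\,(i:\Psi_\ell)
 \to H\,\delta\,[\phi_\ell\mapsto e_\ell]\qquad(\ell=1,\dots,m).
\]
Here $\Gamma_\ell$ depends on $\delta$, the arity $\Xi_\ell$ depends on $\delta$
and $\gamma$, $\Psi_\ell$ is a finite power of $\I$, and $\phi_\ell$ depends only
on $i$. The type also has $\hcomp$ as an introduction form. We read telescopes as
$\Sigma$-types. We display just one recursive argument. If there are several,
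then $x$ and the variables $y,z,w$ associated with it below are lists, and
``for all $\xi$'' ranges over each of the arities.

The boundary $e_\ell$ is a \emph{boundary term}:
\[
 M,N::= x\,s\ \mid\ \con_k(t,\lambda\xi.N,r)\ \mid\
 \hcomp^j\,[\psi\mapsto N]\,N_0\ \mid\ [\psi_1\,N_1,\psi_2\,N_2,\dots],
\]
where $k<\ell$, and $s,t$ do not mention $x$. If $M$ is a boundary term for the
constructor $k$, let $M\langle t,\lambda\xi.N,r\rangle$ be the result of
substituting $t,r$ for $\gamma,i$ and replacing each $x\,s$ by $N[s/\xi]$.
Boundary terms are typed using an equality $\beq$. It is the congruence generated
by judgemental equality of non-recursive data, the rules for systems, and the
reductions
\begin{align*}
 \con_k(t,\lambda\xi.N,r)&\beq e_k\langle t,\lambda\xi.N,r\rangle
   &&\text{on }\phi_k(r),\\
 \hcomp^j\,[\psi\mapsto N]\,N_0&\beq N[1/j] &&\text{on }\psi.
\end{align*}
In clauses for $\hcomp^j\,[\psi\mapsto N]\,N_0$ we write $F$ for its filler,
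which is again a boundary term.

\subsection{Induction under clocks}

Fix a list $\bk$ of $n\geq0$ clocks and a term $\delta:\forall\bk.\Delta$ in a
context $\Theta$. For a type $A$ or term $t$ depending on the parameters and on
further variables $v$, put
\[
 A^*\defeq\forall\bk.\,A[\delta[\bk],v[\bk]],\qquad
 t^*\defeq\lambda\bk.\,t[\delta[\bk],v[\bk]].
\]
The variables $v$ now have starred types, while interval variables and faces are
unchanged. In particular $H^*$ is $\forall\bk.H(\delta[\bk])$, and
$\con^*_\ell(\gamma,x,i)$ is $\lambda\bk.\con_\ell(\gamma[\bk],x[\bk],i)$. Write
$x\at\xi\defeq\lambda\bk.\,x[\bk](\xi[\bk])$, so that
$(\lambda\xi.N)^*\at\xi\jeq N^*$.

Let $D$ be a family of types over $H^*$. An \emph{elimination list} consists of
terms
\begin{equation}\label{eq:list}
 u_\ell(\gamma,x,y,i):D(\con^*_\ell(\gamma,x,i))\,[\phi_\ell\mapsto\bd{e_\ell}]
\end{equation}
in the variables $\gamma:\Gamma_\ell^*$, $x:(\Xi_\ell\to H)^*$,
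$y:\Pi(\xi:\Xi_\ell^*).D(x\at\xi)$ and $i:\Psi_\ell$. The boundary interpretation
$\bd M:D(M^*)$ acts componentwise on systems, and otherwise by
\begin{align*}
 \bd{x\,s}&\defeq y\,s^*,\\
 \bd{\con_k(t,\lambda\xi.N,r)}&\defeq
   u_k(t^*,(\lambda\xi.N)^*,\lambda\xi.\bd N,r),\\
 \bd{\hcomp^j\,[\psi\mapsto N]\,N_0}&\defeq
   \comp^j_{D(F^*)}\,[\psi\mapsto\bd N]\,\bd{N_0}.
\end{align*}
\emph{Induction under clocks} provides, for each elimination list, a term
$\elim:\Pi(h:H^*).D(h)$ with
\begin{align}
 \elim(\con^*_\ell(\gamma,x,i))&\jeq
   u_\ell(\gamma,x,\lambda\xi.\elim(x\at\xi),i),\label{eq:beta}\\
 \elim(\lambda\bk.\hcomp^j\,[\psi\mapsto a]\,a_0)&\jeq
   \comp^j_{D(v)}\,[\psi\mapsto\elim(\lambda\bk.a)]\,\elim(\lambda\bk.a_0),
   \label{eq:betah}
\end{align}
where $v$ is the pointwise filler $\lambda\bk.\hfillc^j\,[\psi\mapsto a]\,a_0$.
The case $n=0$ is ordinary elimination.

\section{Denotational semantics}
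\label{sec:model}

In this section $=$ denotes equality in the metatheory.

\subsection{The model}

Contexts are covariant presheaves on $\mathcal C\times\mathcal T$. The category
$\mathcal C$ is the opposite of the cube category of~\cite{CCHM}. An object of
$\mathcal T$ is a finite set $E$ of clocks with a map $\theta:E\to\mathbb N$
counting their remaining ticks. A morphism $(E,\theta)\to(E',\theta')$ is a
function $\sigma:E\to E'$ with $\theta'\sigma\leq\theta$. The presheaves $\I$ and
$\F$ do not depend on the $\mathcal T$-component. Clock quantification is the
dependent product over the presheaf $\clk$ with values $E$.

A \emph{stage} of a context is an object of its category of elements, and a
family is a covariant presheaf on stages. We write $f\cdot a$ for the restriction
of $a$ along $f:c\to c'$. An element $y$ of a $\Pi$-type at $c$ consists of
elements $y_{f,\xi}$, for $f:c\to c'$ and arguments $\xi$ at $c'$, which are
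natural: $g\cdot y_{f,\xi}=y_{gf,g\cdot\xi}$. Types are families with a
composition structure.

For a stage $c$ of $\Theta$ and $q\in\mathbb N$, let $c^q$ be the stage of
$\Theta.\clk^n$ obtained by adding $n$ fresh clocks with $q$ ticks each, and
taking these as the values of $\bk$. Identity functions give maps
$c^{q+1}\to c^q$. A map $c\to c'$ together with a choice of $n$ clocks at $c'$
factors uniquely through $c^q$ for each sufficiently large $q$. This gives the
formula of Bizjak and M{\o}gelberg~\cite{BM}:
\begin{equation}\label{eq:lim}
 (\forall\bk.A)(c)\cong\lim\nolimits_q A(c^q),\qquad h\mapsto(h^q)_q.
\end{equation}
Starred terms are computed componentwise. So is restriction:
$(f\cdot h)^q=f^q\cdot h^q$, where $f^q$ extends $f$ by fixing the new clocks.

In the model, $\hcomp$ can be treated as a constructor with label $0$, whose
arity depends on its last argument:
\[
 \Gamma_0=1,\quad \Psi_0=\F,\quad
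 \Xi_0(\psi)=\{j:\I\mid\psi\vee(j=0)\},\quad \phi_0(\psi)=\psi,\quad e_0=x\,1.
\]
By \eqref{eq:lim} we have $\Xi_0^*\cong\Xi_0$. We extend each elimination list by
\[
 u_0(x,y,\psi)\defeq\comp^j_{D(v)}\,[\psi\mapsto y\,j]\,(y\,0),
\]
where $v$ is the pointwise filler of $x$. Then \eqref{eq:list} holds for
$\ell=0$, the $\hcomp$ clause of $\bd-$ is the constructor clause for $k=0$, and
\eqref{eq:betah} is \eqref{eq:beta} for $\ell=0$. For the rest of this section
labels range over $0,\dots,m$.

\begin{definition}
An \emph{input} for $H^*$ at a stage $c$ is a tuple $p=(\ell,\gamma,x,r)$ of a
label and arguments for $\con^*_\ell$ at $c$. Its \emph{value} is
$\con^*(p)\defeq\con^*_\ell(\gamma,x,r)$. Its \emph{children} are the elements
$p_{f,\xi}\defeq(f\cdot x)\at\xi$ of $H^*(c')$, for $f:c\to c'$ and $\xi$ in the
arity $\Xi^*_\ell$ at $c'$. It is \emph{normal} if $\phi_\ell(r)\neq1_\F$. Taking
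$n=0$ and $\delta$ the identity of $\Delta$ gives the same notions for $H$.
\end{definition}

In~\cite{KMV}, following~\cite{CHM}, the elements of $H$ are inductively
generated formal applications of constructors and $\hcomp$ to arguments at which
the boundary is not triggered. We use only two immediate features of this
definition.
\begin{itemize}
 \item[(H1)] A subpresheaf of $H$ closed under all the $\con_\ell$ is the whole
   of $H$.
 \item[(H2)] Distinct normal inputs for $H$ at a stage have distinct values.
\end{itemize}
The first is structural induction, and the second says that the applications are
formal. For completeness, Appendix~\ref{app:exists} constructs such an $H$
directly.

\subsection{Verifying the principle}

\begin{theorem}\label{thm:main}
Induction under clocks holds in the model. That is, for every HIT of the schema,
every $n\geq0$ and $\delta:\forall\bk.\Delta$ over $\Theta$, every type $D$ over
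$\Theta.H^*$ and every semantic elimination list, $D$ has a section $\elim$
satisfying \eqref{eq:beta} and \eqref{eq:betah}. This section is unique, and is
stable under substitution in $\Theta$.
\end{theorem}

Consider pairs $(p,y)$ of an input $p=(\ell,\gamma,x,r)$ and a natural family
$y_{f,\xi}\in D(p_{f,\xi})$. These are exactly the arguments of $u_\ell$, and we
write $u(p,y)$ for the result. Let $G$ be the least collection of pairs $(h,d)$,
with $h\in H^*(c)$ and $d\in D(h)$ at some stage $c$, closed under the rule
\[
 \frac{(p_{f,\xi},\,y_{f,\xi})\in G\quad\text{for all }f,\xi}
      {(\con^*(p),\,u(p,y))\in G}\tag{R}
\]
for \emph{normal} $p$. Call $(p,y)$ \emph{good} if it satisfies the premise,
whether or not $p$ is normal. A restriction of a good pair is good, since its
premises are among those of the original pair.

\begin{lemma}\label{lem:closed}
$G$ is closed under \textup{(R)} for all inputs $p$, and under restriction.
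\end{lemma}

\begin{proof}
We prove the first claim by induction on the label $\ell$ of $p$. Let $(p,y)$ be
good. If $p$ is normal there is nothing to prove. Otherwise
$(\con^*(p),u(p,y))$ is the value of $(e_\ell^*,\bd{e_\ell})$ at $(p,y)$, by the
boundary conditions. So it suffices to show the following for all boundary terms
$M$ of the constructor $\ell$: the value of $(M^*,\bd M)$ lies in $G$ in every
environment $\rho$, at any stage, that extends a good pair. We use an inner
induction on $M$.
\begin{itemize}
 \item The value at $x\,s$ is $(p_{\mathrm{id},s^*},y_{\mathrm{id},s^*})$, which
   is in $G$ by goodness.
 \item The value at a system is the value at one of its components.
 \item The value at $\con_k(t,\lambda\xi.N,r)$ is $(\con^*(p'),u(p',y'))$, where
   $p'$ has label $k<\ell$ and $(p'_{f,\xi},y'_{f,\xi})$ is the value of
   $(N^*,\bd N)$ in the environment $(f\cdot\rho,\xi)$. The inner hypothesis
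   shows that $(p',y')$ is good, and the outer one applies. This includes
   $\hcomp$ as the case $k=0$, with $N_0$ in place of $N$ when $\xi=0$.
\end{itemize}
For the second claim, every member of $G$ is $(\con^*(p),u(p,y))$ for a good pair
$(p,y)$. Since $\con^*$ and $u$ are natural, its restriction along $g$ is the
conclusion of (R) at the good pair $(g\cdot p,g\cdot y)$.
\end{proof}

\begin{lemma}\label{lem:normal}
Every element $h$ of $H^*$ is the value of exactly one normal input. The relation
``$h'$ is a child of the normal input of $h$'' is well-founded.
\end{lemma}

\begin{proof}
Consider first $H$ itself. Apply Lemma~\ref{lem:closed} with $n=0$, $\delta$ the
identity and $D=1$. By (H1), $G$ is all of $H$. So every element is generated by
(R) from a normal input, which is unique by (H2). Induction on the generation
gives well-foundedness.

Now let $h\in H^*(c)$. Restriction along $c^{q+1}\to c^q$ changes neither the
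label nor the argument $r$ of an input. By \eqref{eq:lim}, a normal input for
$H^*$ at $c$ is therefore the same as a compatible sequence of normal inputs for
$H$ over the $c^q$. Let $p^q$ be the normal input of $h^q$. The restriction of
$p^{q+1}$ is normal and has value $h^q$, so it equals $p^q$. Hence $p=(p^q)_q$ is
the unique normal input with value $h$. Finally,
$(p_{f,\xi})^0=(p^0)_{f^0,\xi^0}$. So $h\mapsto h^0$ takes children to children,
and well-foundedness follows from that for $H$.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:main}}
We show by well-founded induction that for each $h$ there is exactly one $d$ with
$(h,d)\in G$. Let $p$ be the normal input of $h$. By induction there are unique
$y_{f,\xi}$ with $(p_{f,\xi},y_{f,\xi})\in G$. Since $G$ is closed under
restriction, it contains $(p_{gf,g\cdot\xi},\,g\cdot y_{f,\xi})$, so uniqueness
makes $y$ natural. Thus exactly one instance of (R) with a normal input has a
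conclusion over $h$, and it gives $d=u(p,y)$.

Define $\elim(h)\defeq d$. This is natural because $G$ is closed under
restriction. It satisfies \eqref{eq:beta} for $\ell=0,\dots,m$, and so also
\eqref{eq:betah}, because $G$ is closed under (R) for all inputs. The graph of
any section satisfying these equations is closed under (R) and so contains $G$.
This proves uniqueness. The equations are preserved by substitution in $\Theta$,
so uniqueness gives stability.
\end{proofof}

\begin{example}
The finite powerset has a constructor $\mathsf{as}(X,Y,Z,i)$ which restricts at
$i=0$ to $(X\cup Y)\cup Z$, possibly a taller tree. Our proof never compares the
two trees. If the three arguments have values in $G$, then two uses of (R) for
$\cup$ put the boundary in $G$.
\end{example}

\section{Clock irrelevance}
\label{sec:cirr}

We now return to the type theory.

\begin{theorem}\label{thm:cirr}
Let $\delta:\Delta$. If every $\Gamma_\ell[\delta]$ is clock irrelevant, then so
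is $H\,\delta$.
\end{theorem}

No assumption is made on the arities. Write $H$ for $H\,\delta$. We use induction
under one clock, with parameter $\const\,\delta$ and the family
\[
 D(h)\defeq\Sigma(h_0:H).\,\forall\kappa.\,h_0=h[\kappa].
\]
Let $B_\ell$ be the type of arguments $(\gamma,x,y)$ in \eqref{eq:list}. Let
$A_\ell$ be the type of tuples $a=(\gamma,x,y,z,w)$ where $\gamma:\Gamma_\ell$,
the triple $\pi(a)\defeq(\const\,\gamma,x,y)$ is in $B_\ell$, and
\[
 z:\Pi(\xi:\Xi_\ell).\,D(x\at\const\,\xi),\qquad
 w:\Pi(\xi:\Xi_\ell).\,z\,\xi=y(\const\,\xi).
\]
The pair $(z,w)$ ranges over a product of singletons, and $\Gamma_\ell$ is clock
irrelevant. Hence \emph{$\pi:A_\ell\to B_\ell$ is an equivalence}.

Let $a:A_\ell$, and let $M$ be a boundary term of the constructor $\ell$. Let
$\tau$ substitute $\const\,\gamma$ for $\gamma$, and $\const\,\xi$ for each arity
variable $\xi$ in the context of $M$. There are two elements of $D(M^*\tau)$, one
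using the earlier cases of the elimination list, and one applying $M$ pointwise
to $z$:
\[
 M^\sharp\defeq\bd M\tau,\qquad
 M^\flat\defeq\bigl(M[\lambda\xi.(z\,\xi).1/x],\
   \lambda\kappa.\lambda j.\,M[\lambda\xi.(z\,\xi).2\,[\kappa]\,j/x]\bigr),
\]
with $j$ fresh. The second formula also defines
$b_\ell(a,i)\defeq\con_\ell(\gamma,x,i)^\flat$. We will construct each $u_\ell$
together with a path
\begin{equation}\label{eq:coh}
 \beta_\ell(a,i):\bigl(b_\ell(a,i)=u_\ell(\pi(a),i)\bigr)\,
   [\phi_\ell\mapsto e_\ell^=].
\end{equation}
Here $M^=:M^\flat=M^\sharp$ is defined from the earlier $\beta_k$, componentwise
on systems and otherwise by
\begin{align*}
 (x\,s)^=&\defeq w\,s,\\
 \con_k(t,\lambda\xi.N,r)^=&\defeq\beta_k(a_{t,N},r),\\
 (\hcomp^j\,[\psi\mapsto N]\,N_0)^=&\defeq
   \comp^j_{F^\flat=F^\sharp}\,[\psi\mapsto N^=]\,N_0^=,
\end{align*}
where
$a_{t,N}\defeq\bigl(t,\ (\lambda\xi.N)^*\tau,\ (\lambda\xi.\bd N)\tau,\
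\lambda\xi.N^\flat,\ \lambda\xi.N^=\bigr):A_k$.

\begin{lemma}\label{lem:welldef}
Suppose $u_k$ and $\beta_k$ satisfy \eqref{eq:list} and \eqref{eq:coh} for
$k<\ell$. Then $\bd-$ and $(-)^=$ are well typed on the boundary terms of the
constructor $\ell$, and take $\beq$ to $\jeq$.
\end{lemma}

\begin{proof}
We treat $\bd-$ first and then $(-)^=$, by the same argument. The clauses commute
with substitution for arity and interval variables. For a boundary term $M$ of a
constructor $k<\ell$ we also have
\begin{equation}\label{eq:subst}
\begin{aligned}
 \bd{M\langle t,\lambda\xi.N,r\rangle}&\jeq
   \bd M[t^*,(\lambda\xi.N)^*,\lambda\xi.\bd N,r],\\
 M\langle t,\lambda\xi.N,r\rangle^=&\jeq M^=[a_{t,N},r],
\end{aligned}
\end{equation}
by induction on $M$. For $x\,s$, put $s'\defeq s[t,r]$. Both sides of the first
equation are $\bd N[s'^*/\xi]$, and both sides of the second are $N^=[s'/\xi]$.
In the other cases the two sides apply the same operation to corresponding
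arguments. The recursive calls agree by induction. The occurrences of $(-)^*$ and
$(-)^\flat$ agree because these are defined by substitution. In the second
equation, those of $\bd-$ and $(-)^\sharp$ agree by the first.

The lemma now follows by simultaneous induction on derivations of typing and of
$\beq$. The clauses for $x\,s$ and $\con_k$ are well typed, using
$s^*\tau\jeq\const\,s$ and $t^*\tau\jeq\const\,t$ in the case of $(-)^=$. In a
system or composition, the components agree on overlaps by the induction
hypothesis for $\beq$. The line of types in a composition is correct because $F$
and its translations reduce to those of $N_0$ at $j=0$, of $N$ on $\psi$, and of
the composite at $j=1$. Congruence and the rules for systems are preserved by
definition. The reduction of $\hcomp$ becomes that of $\comp$. The reduction of
$\con_k$ becomes the boundary condition of $u_k$ or $\beta_k$, followed by
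\eqref{eq:subst}.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:cirr}}
Suppose $u_k$ and $\beta_k$ have been constructed for $k<\ell$. In the context
$i:\Psi_\ell$, form the type
\[
 Z\defeq\Sigma\bigl(u:\Pi((\gamma,x,y):B_\ell).\,D(\con^*_\ell(\gamma,x,i))\bigr).\
   \Pi(a:A_\ell).\ b_\ell(a,i)=u(\pi(a)).
\]
By function extensionality, $Z$ is a fibre of precomposition with the equivalence
$\pi$, so it is contractible. By Lemma~\ref{lem:welldef},
\[
 \zeta\defeq\bigl(\lambda(\gamma,x,y).\bd{e_\ell},\ \lambda a.\,e_\ell^=\bigr)
\]
is an element of $Z$ on $\phi_\ell$, since there $\con^*_\ell$ and $b_\ell$
reduce to $e_\ell^*$ and $e_\ell^\flat$. Partial elements of contractible types
extend~\cite{CCHM}: if $\zeta_0$ is the centre and $P:\zeta_0=\zeta$ is the
contraction, take $\comp^j_Z\,[\phi_\ell\mapsto P\,j]\,\zeta_0$. The two
components of the extension are $u_\ell$ and $\beta_\ell$, and they satisfy
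\eqref{eq:list} and \eqref{eq:coh}.

The resulting elimination list gives $\elim:\Pi(h:\forall\kappa.H).D(h)$, so
$\const$ has a right inverse. If a clock constant $\kappa_0$ is available, as it
is in the proof in~\cite{KMV}, application to $\kappa_0$ is a left inverse.
Appendix~\ref{app:const} gives a left inverse without $\kappa_0$. Hence $\const$
is an equivalence.
\end{proofof}

\section{Related work}
\label{sec:related}

Both theorems are due to Kristensen, M{\o}gelberg and Vezzosi~\cite{KMV}, and we
know of no earlier proofs other than theirs. Section~\ref{sec:model} takes from
them the use of \eqref{eq:lim}, the observation that the maps of the tower
preserve outermost constructors, and induction on the component at $0$.
Section~\ref{sec:cirr} takes from them the pointwise terms $b_\ell$, the
auxiliary variables $(z,w)$, and the idea of a comparison path that commutes with
substitution. The part of Lemma~\ref{lem:welldef} about $\bd-$ is also in their
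appendix. What we add is the graph argument, and the choice of $u_\ell$ and
$\beta_\ell$ together from a contractible type.

Defining a function through the least relation closed under its equations is a
textbook proof of the recursion theorem~\cite{Halmos}. Lemma~\ref{lem:closed}
adapts it to constructors with boundaries. Coquand, Huber and
M{\"o}rtberg~\cite{CHM}, whose semantics of HITs underlies the model, construct
eliminators by induction on the height of trees while simultaneously proving
naturality. Viewing $\hcomp$ as a constructor that reduces to one of its
arguments is in the spirit of Swan's W-types with reductions~\cite{Swan,SU}.

Nuyts and Devriese~\cite{ND} and Riley~\cite{Riley} obtain pattern matching under
a binder from a right adjoint to that binder. We use no such adjoint.
M{\o}gelberg~\cite{Mog} treats coinductive types involving finite powersets in a
different, extensional model, by indexing over ordinals beyond $\omega$.

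\section{Conclusion and future work}
\label{sec:conclusion}

Induction under clocks follows from a closure property of an inductively defined
graph, together with the fact that unique, well-founded normal forms survive
clock quantification. Clock irrelevance of HITs follows from one extension
problem for each constructor. The proofs have not been mechanised. It would be
interesting to do so, and to extend them to the indexed HITs of~\cite{CH}, which
lie outside the schema of~\cite{KMV}.

\begin{thebibliography}{99}

\bibitem{AM} R.~Atkey and C.~McBride. Productive coprogramming with guarded
recursion. In \emph{ICFP}, 2013.

\bibitem{BM} A.~Bizjak and R.~E. M{\o}gelberg. Denotational semantics for guarded
dependent type theory. \emph{Mathematical Structures in Computer Science} 30,
2020. arXiv:1802.03744.

\bibitem{CH} E.~Cavallo and R.~Harper. Higher inductive types in cubical
computational type theory. \emph{Proc. ACM Program. Lang.} 3 (POPL), 2019.

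\bibitem{CCHM} C.~Cohen, T.~Coquand, S.~Huber and A.~M{\"o}rtberg. Cubical type
theory: a constructive interpretation of the univalence axiom. In
\emph{TYPES 2015}, LIPIcs 69, 2018.

\bibitem{CHM} T.~Coquand, S.~Huber and A.~M{\"o}rtberg. On higher inductive types
in cubical type theory. In \emph{LICS}, 2018. arXiv:1802.01170.

\bibitem{Halmos} P.~R. Halmos. \emph{Naive Set Theory}. Van Nostrand, 1960.

\bibitem{KMV} M.~B. Kristensen, R.~E. M{\o}gelberg and A.~Vezzosi. Greatest HITs:
Higher inductive types in coinductive definitions via induction under clocks. In
\emph{LICS}, 2022. Version with appendix: arXiv:2102.01969.

\bibitem{Mog} R.~E. M{\o}gelberg. Multi-clocked guarded recursion beyond
$\omega$. arXiv:2512.11361, 2025.

\bibitem{Nakano} H.~Nakano. A modality for recursion. In \emph{LICS}, 2000.

\bibitem{ND} A.~Nuyts and D.~Devriese. Transpension: the right adjoint to the
Pi-type. arXiv:2008.08533, 2020.

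\bibitem{Riley} M.~Riley. A type theory with a tiny object. arXiv:2403.01939,
2024.

\bibitem{Swan} A.~Swan. W-types with reductions and the small object argument.
arXiv:1802.07588, 2018.

\bibitem{SU} A.~Swan and T.~Uemura. On Church's thesis in cubical assemblies.
arXiv:1905.03014, 2019.

\bibitem{HoTT} The Univalent Foundations Program. \emph{Homotopy Type Theory:
Univalent Foundations of Mathematics}. Institute for Advanced Study, 2013.

\end{thebibliography}

\appendix
\section{Appendix}

Neither of these two supplements is needed in the setting of~\cite{KMV}, where
the presheaf $H$ and the clock constant are given.

\subsection{A presheaf satisfying (H1) and (H2)}
\label{app:exists}

For stages $c$ of $\Delta$, generate sets $T(c)$ inductively by formal nodes
$\mathsf{node}(\ell,\gamma,t,r)$. Here $0\leq\ell\leq m$, $\gamma$ and $r$ are
elements of $\Gamma_\ell$ and $\Psi_\ell$ at $c$, and $t$ is an arbitrary family
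$t_{f,\xi}\in T(c')$, indexed by $f:c\to c'$ and $\xi$ in $\Xi_\ell$ at $c'$. Let
\[
 X(c)\defeq\textstyle\prod_{f:c\to c'}T(c'),\qquad (g\cdot a)_f\defeq a_{fg},
 \qquad \varepsilon(a)\defeq a_{\mathrm{id}}.
\]
This is the cofree presheaf on $T$: composition with $\varepsilon$ is a bijection
from natural maps $P\to X$ to families of functions $P(c)\to T(c)$. We can
therefore define natural operations on $X$, by recursion on $\ell$, through
\[
 \varepsilon(\con_\ell(\gamma,x,r))\defeq
 \begin{cases}
  \mathsf{node}(\ell,\gamma,(\varepsilon(x_{f,\xi}))_{f,\xi},r)
    &\text{if }\phi_\ell(r)\neq1_\F,\\
  \varepsilon(e_\ell(\gamma,x,r))&\text{otherwise,}
 \end{cases}
\]
where $e_\ell$ is interpreted using the earlier operations. On the subpresheaf of
inputs where $\phi_\ell$ holds, $\con_\ell$ and $e_\ell$ agree after
$\varepsilon$, so they are equal. A natural family $x$ is determined by the
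elements $\varepsilon(x_{f,\xi})$, so $X$ satisfies (H2). Its least subpresheaf
closed under the operations satisfies both (H1) and (H2).

\subsection{Avoiding the clock constant in Section~\ref{sec:cirr}}
\label{app:const}

For $h:H$, put $\eta(h)\defeq(h,\lambda\kappa.\lambda j.h):D(\const\,h)$. We prove
$R(h)\defeq(\eta(h)=\elim(\const\,h))$ by ordinary elimination. Taking first
components then gives a left inverse to $\const$.

Given $\gamma:\Gamma_\ell$, $x:\Xi_\ell\to H$ and $w:\Pi\xi.R(x\,\xi)$, let
\[
 a(\gamma,x,w)\defeq\bigl(\gamma,\ \const\,x,\
   \lambda\xi.\elim(\const\,x\at\xi),\ \eta\circ x,\ w\bigr):A_\ell,
\]
and take $\beta_\ell(a(\gamma,x,w),i):R(\con_\ell(\gamma,x,i))$ as the case for
$\ell$. To check the boundary, instantiate the translations at $a(\gamma,x,w)$.
Then $M^\flat\jeq\eta(M)$ by definition. Induction on $M$, using \eqref{eq:beta}
and \eqref{eq:betah}, gives $\bd M\jeq\elim(M^*)$, and so
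$M^\sharp\jeq\elim(\const\,M)$. It follows that
$a_{t,N}\jeq a(t,\lambda\xi.N,\lambda\xi.N^=)$, and that the type
$F^\flat=F^\sharp$ is $R(F)$. The clauses defining $M^=$ are now exactly those of
the boundary interpretation for $R$ with $n=0$, so \eqref{eq:coh} is the required
boundary condition.

\end{document}
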